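\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\GW}{\mathbb{GW}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\w}{\widetilde}
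\newcommand{\xr}{\xrightarrow}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}

\begin{document}
\title[On the Witt groups and Hermitian $K$-theory of toric varieties]{On the Witt groups and Hermitian $K$-theory of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witt groups and Hermitian $K$-theory are the quadratic counterparts of algebraic $K$-theory. We compute the shifted and twisted Witt groups of every smooth toric variety, complete or not, over any field of characteristic different from $2$, in terms of full subcomplexes of the fan. Over any regular ring containing $1/2$, we identify its Hermitian $K$-theory with the equivariant homology of an explicit finite complex with involution. Both results have versions for singular toric varieties. We also show that a smooth toric variety splits as a wedge of finite complexes once the motivic Hopf map is inverted, and we deduce the product structure of its Witt ring. The method carries Fan's analysis of the integral cohomology of real toric manifolds over to quadratic forms.
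\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
A \emph{toric variety} $X$ is glued from spectra of monoid algebras according to a fan, and one expects its cohomological invariants to be determined by the fan and by the invariants of the base. For Chow groups this goes back to Danilov and Jurkiewicz. For algebraic $K$-theory, the smooth case is treated by Vezzosi and Vistoli \cite{VV03}, and the singular case by Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW09}.

If vector bundles are replaced by vector bundles with a nondegenerate form, one obtains Balmer's \emph{Witt groups} $W^i(X,\LL)$ \cite{Bal05} and the \emph{Hermitian $K$-theory} (or \emph{Grothendieck--Witt}) spectra $GW^{[j]}(X,\LL)$ \cite{Sch17}. Here $i$ and $j$ are shifts of the duality, and $\LL$ is the line bundle in which the forms take values. These theories are not oriented. The cell decompositions that compute $K$-theory therefore lead to nonzero boundary maps, and even projective space is a substantial computation.

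To our knowledge, the problem of computing these invariants for toric varieties has been solved only in special cases. Projective spaces and projective bundles were treated by Arason \cite{Ara80}, Walter \cite{Wal03}, Nenashev \cite{Nen09}, Karoubi, Schlichting and Weibel \cite{KSW21} and Rohrbach \cite{Roh22}. Punctured affine spaces were treated by Balmer and Gille \cite{BG05}, and Hornslien's splitting \cite{Hor24} applies to complements of coordinate subspace arrangements. Over $\mathbb C$, the Witt groups of smooth projective toric varieties follow from Zibrowius's comparison theorem \cite{Zib11} and the computation of topological $KO$-theory in \cite{BB00,CCP20}. The closest recent results concern related theories. Liu and Peng \cite{LP25} decomposed the Milnor--Witt motive of a smooth toric variety with pure shellable fan. Liu, Liu and Xu \cite{LLX26} gave an algorithm for the Chow--Witt ring of a smooth projective toric variety over a real closed field. Neither paper computes Witt groups or Hermitian $K$-theory.

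Our starting point is Fan's work \cite{Fan25} on the integral cohomology of real toric manifolds, which builds on \cite{CC21,CP20}. Let $K$ be the simplicial complex of the fan. For each $\omega$ in the row space of the mod $2$ characteristic matrix, Fan uses the cochains $u_\sigma\prod_{i\in\omega\setminus\sigma}(1-2t_i)$ to map the cochain complex of the full subcomplex $K_\omega$, with its differential doubled, to the cochains of the manifold. The factors $1-2t_i$ are the signs of the coordinates. The sum of these maps is shown to be an isomorphism in cohomology modulo elements annihilated by $2$, compatibly with products, and the remaining part is analyzed separately.

In this paper we transfer this idea to quadratic forms. The sign of a monomial $x^u$ becomes the rank one form $\langle x^u\rangle$, the number $2$ becomes the motivic Hopf map $\eta$, and the elements annihilated by $2$ become the hyperbolic forms. To compute the hyperbolic part, we regard the characters modulo $2$ as the fixed points of an involution on a compact torus. The fixed points contribute Hermitian $K$-theory of the base, and the free orbits contribute its $K$-theory.

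First, we split every smooth toric variety into suspensions of the complexes $K_\omega$ after inverting $\eta$, and we determine the products (Theorem \ref{thm:splitting}). Next, we compute Witt theory for smooth and singular fans (Theorem \ref{thm:Witt}), which gives a closed formula for the Witt groups over a field (Corollary \ref{cor:field}). Finally, we express the Hermitian $K$-theory of every smooth toric variety as the equivariant homology of an explicit finite complex (Theorem \ref{thm:GW}). In the singular case there is one further summand, which comes from ordinary $K$-theory (Theorem \ref{thm:singular}). No completeness or shellability is assumed. Generalized cohomology cannot be avoided in these formulas, because every finite complex occurs in them (Proposition \ref{prop:realization}).

Several other ideas are borrowed. The description of a toric variety as a homotopy colimit of tori is due to Welker, Ziegler and \v Zivaljevi\'c \cite{WZZ99}, and its use for singular $K$-theory is due to \cite{CHWW09}. Theorem \ref{thm:splitting} is a motivic analog of the splitting of real toric spaces away from $2$ in \cite{CKT17}, and $\eta$-periodic splittings for $\Gm$-torsors were studied by Haution \cite{Hau24}. We use the assembly maps of Davis and L\"uck \cite{DL98}. Attaching line bundles to the points of a compact torus is an idea of Bondal \cite{Bon06}. For a complete fan and trivial twist, our finite complex is, up to a sign, the one-point compactification of the skeleton of Fang, Liu, Treumann and Zaslow \cite{FLTZ11}.

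\begin{nota}
All limits and colimits of spaces and spectra are homotopy limits and colimits. We write $E[p]$ for the $p$-fold suspension of a spectrum $E$, and $\map(Z,E)$ for the spectrum of maps from a pointed complex $Z$. The order complex of a poset $P$ is $|P|$. The unreduced suspension of $Z$ is $SZ$. We use the conventions $S\emptyset=S^0$ and $Z/\emptyset=Z_+$, and $C_2$ is the group of order $2$.
\end{nota}

\section{Main results}\label{sec:result}
Throughout, $R$ is a commutative noetherian ring of finite Krull dimension. Let $N$ be a lattice of rank $n$ with dual lattice $M$, and let $\Sigma$ be a finite fan in $N_\Rr$, ordered by the face relation. For $\sigma\in\Sigma$, put
\[M_\sigma=M\cap\sigma^\perp,\qquad U_\sigma=\Spec R[M\cap\sigma^\vee],\qquad O_\sigma=\Spec R[M_\sigma].\]
The toric variety $X=X_\Sigma$ over $R$ is the union of the $U_\sigma$, and $O_\sigma$ is the closed orbit in $U_\sigma$.

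Fix an invariant Cartier divisor, that is, a family $a=(a_\sigma)$ with $a_\sigma\in M/M_\sigma$ such that $a_\sigma$ maps to $a_\tau$ whenever $\tau\leq\sigma$. Let $\LL$ be the line bundle with $\LL|_{U_\sigma}=x^{a_\sigma}\OO_{U_\sigma}$. Over a field, every line bundle on $X$ is of this form. For $\chi\in M/2M$, define a subfan and a pointed finite complex by
\begin{equation}\label{eq:B}
\begin{gathered}
\Sigma_\chi=\{\sigma\in\Sigma\mid \chi=a_\sigma\text{ in }M/(M_\sigma+2M)\},\\
B_\chi=|\Sigma|/|\Sigma\setminus\Sigma_\chi|.
\end{gathered}
\end{equation}

Suppose that $\Sigma$ is smooth, with primitive ray generators $v_1,\dots,v_m$ and corresponding divisors $D_1,\dots,D_m$. We then identify $\Sigma$ with a simplicial complex $K$ on $[m]=\{1,\dots,m\}$, and write $K_\omega$ for the full subcomplex on $\omega\subset[m]$. If $\LL=\OO(\sum\ell_iD_i)$, set
\[\omega(\chi)=\{i\in[m]\mid \langle\chi,v_i\rangle+\ell_i\text{ is odd}\}.\]
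By Lemma \ref{lem:full subcomplex}, $B_\chi\simeq SK_{\omega(\chi)}$. When $a=0$, the sets $\omega(\chi)$ are the elements of the row space of the mod $2$ characteristic matrix.

Let $\SH(R)[\eta^{-1}]$ be the stable motivic homotopy category with the Hopf map $\eta:S^{1,1}\to S^{0,0}$ inverted. Pointed complexes are regarded as constant motivic spectra. If $a=0$, then $\Sigma_\chi\cap\Sigma_{\chi'}\subset\Sigma_{\chi+\chi'}$. So for any ring spectrum $E_0$, the relative cup product followed by restriction gives a pairing
\begin{equation}\label{eq:product}
\w E_0^*(B_\chi)\otimes\w E_0^*(B_{\chi'})\to
E_0^*\bigl(|\Sigma|,|\Sigma\setminus(\Sigma_\chi\cap\Sigma_{\chi'})|\bigr)\to\w E_0^*(B_{\chi+\chi'}).
\end{equation}
It plays the role of the $*$-product of \cite{CP20,Fan25}.

\begin{thm}\label{thm:splitting}
Let $\Sigma$ be a smooth fan. Then there is an equivalence in $\SH(R)[\eta^{-1}]$
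\[S^{-2,-1}\wedge\Th(\LL)\simeq\bigvee_{\chi\in M/2M}B_\chi.\]
Suppose that $a=0$, so that the left side is $X_+$. Let $E$ be a commutative algebra in $\SH(R)[\eta^{-1}]$, and let $E_0$ be its ring spectrum of sections over $\Spec R$. Then there is a graded ring isomorphism
\[E^*(X)\cong\bigoplus_{\chi\in M/2M}\w E_0^*(B_\chi),\]
where the right side has the product \eqref{eq:product}.
\end{thm}

\begin{rem}\label{rem:ring}
Let $R=k$ be a perfect field of characteristic different from $2$. The $\eta$-periodic ring spectrum $KW$ represents Balmer's Witt groups \cite{Ana16,CHN24}, so Theorem \ref{thm:splitting} describes the graded Witt ring $W^*(X)$. Applied to the spectrum representing cohomology with coefficients in the Witt sheaf $\mathbf W$, it gives
\[H^i(X,\mathbf W(\LL))\cong\bigoplus_{\chi\in M/2M}\w H^{i-1}(K_{\omega(\chi)};W(k))\]
for every smooth fan, multiplicatively when $a=0$. For pure shellable fans and trivial twist, the additive formula also follows from \cite{LP25}.
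\end{rem}

For the remaining theorems we make the following assumption.
\begin{enumerate}[(A)]
\item The ring $R$ is regular and contains $1/2$, and $X$ has an ample family of line bundles.
\end{enumerate}
The last condition holds automatically if $\Sigma$ is smooth or $X$ is quasi-projective. We write $\Kk$, $\GW^{[j]}$ and $\Ll^{[j]}$ for nonconnective $K$-theory, Karoubi--Grothendieck--Witt theory and stabilized Witt theory \cite[Sec.~8]{Sch17}, and we put $\Ll=\Ll^{[0]}$. If $X$ is regular, then $\Kk(X)=K(X)$, $\GW^{[j]}(X,\LL)=GW^{[j]}(X,\LL)$ and $\pi_{-i}\Ll(X,\LL)=W^i(X,\LL)$.

\begin{thm}\label{thm:Witt}
Let $\Sigma$ be a fan, not necessarily smooth, and assume \textup{(A)}. Then
\[\Ll(X,\LL)\simeq\bigoplus_{\chi\in M/2M}\map(B_\chi,\Ll(R)).\]
\end{thm}

To turn this into a formula for groups, let $\Sigma$ be smooth. For $i\in\Zz/4$, let $G^i$ be the finitely generated abelian group determined by the following two conditions.
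\begin{itemize}
\item Its rank and its $2$-primary torsion are those of
\[\bigoplus_{\chi\in M/2M}\ \bigoplus_{l\equiv i\bmod 4}\w H^{l-1}(K_{\omega(\chi)};\Zz).\]
\item Its odd torsion is that of $\bigoplus_{\chi}\w{KO}^{i-1}(K_{\omega(\chi)})$.
\end{itemize}
Here $KO$ is topological real $K$-theory, which is $4$-periodic away from $2$, and $\w E^{*-1}(\emptyset)$ means $\w E^*(S^0)$.

\begin{cor}\label{cor:field}
Let $X$ be a smooth toric variety over a field $k$ of characteristic different from $2$. Then
\[W^i(X,\LL)\cong \bigl(G^i\otimes W(k)\bigr)\oplus\Tor\bigl(G^{i+1},W(k)\bigr).\]
If $k$ is not formally real, this group is $\bigoplus_{\chi}\bigoplus_{l\equiv i\bmod 4}\w H^{l-1}(K_{\omega(\chi)};W(k))$.
\end{cor}
\begin{proof}
The spectrum $\Ll(k)$ is the symmetric $L$-spectrum of $k$ \cite[App.~B]{CDH}, and is therefore an algebra over $L^s(\Zz)$. We use three facts from \cite[Theorem A and the comments after it]{HLN21}. There is an $\mathbb E_1$-ring map $\Ll(\Rr)\to L^s(\Zz)$. The homotopy ring of $\Ll(\Rr)$ is $\Zz[b^{\pm1}]$ with $|b|=4$. Finally,
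\[\Ll(\Rr)_{(2)}\simeq\bigoplus_{l\in\Zz}H\Zz_{(2)}[4l],\qquad \Ll(\Rr)[1/2]\simeq KO[1/2].\]

Put $B=\bigvee_\chi B_\chi$ and $P=\map(B,\Ll(\Rr))$. The last two equivalences show that $\pi_{-i}P\cong G^i$. Write each of $G^0,\dots,G^3$ as a sum of cyclic groups. A generator of infinite order gives a module map $\Ll(\Rr)[-i]\to P$, and a generator of order $q$ gives a module map $(\Ll(\Rr)/q)[-i]\to P$. The sum of these maps is an isomorphism on homotopy groups.

Since $B$ is finite, $\map(B,\Ll(k))\simeq\Ll(k)\otimes_{\Ll(\Rr)}P$. So this spectrum is the corresponding sum of copies of $\Ll(k)[-i]$ and $(\Ll(k)/q)[-i]$. The homotopy groups of $\Ll(k)$ are $W(k)$ in degrees divisible by $4$ and zero otherwise. The first assertion now follows from Theorem \ref{thm:Witt}. If $k$ is not formally real, then $W(k)$ is annihilated by a power of $2$, and the second assertion follows from the universal coefficient theorem.
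\end{proof}

\begin{exam}
Take $a=0$.
\begin{enumerate}[(a)]
\item Let $X$ be the permutohedral variety of dimension $n$. Each $B_\chi$ is a wedge of spheres, and there are $\binom{n+1}{2l}E_{2l}$ spheres of dimension $l$ in total, where $E_{2l}$ is the secant number \cite{Hen12,CP15}. Hence, over a field $k$, the group $W^i(X)$ is a sum of $\sum_{l\equiv i\bmod 4}\binom{n+1}{2l}E_{2l}$ copies of $W(k)$.
\item Let $X$ be a complete toric surface, possibly singular. Suppose that its $m$ primitive ray generators represent $c$ distinct classes in $N/2N$. For $\chi\neq0$, let $e_\chi$ be the number of generators on which $\chi$ vanishes. Then $|\Sigma\setminus\Sigma_\chi|$ is a circle if $e_\chi=0$, and has $e_\chi$ contractible components otherwise. Exactly $c$ of the three numbers $e_\chi$ are positive, and their sum is $m$. Hence
\[\Ll(X)\simeq\Ll(R)\oplus\Ll(R)[-1]^{\oplus(m-c)}\oplus\Ll(R)[-2]^{\oplus(3-c)}.\]
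\end{enumerate}
\end{exam}

The complexes $B_\chi$ can be arbitrarily complicated. The following construction is of the kind used in \cite{CC21} to produce torsion in real toric manifolds.

\begin{prop}\label{prop:realization}
For every nonempty finite simplicial complex $Z$, there are a smooth projective toric variety $X$ and a line bundle $\LL$ with $B_0\simeq SZ$. In particular, every finite abelian group is a direct summand of a twisted Witt group of a smooth projective toric variety over $\Rr$.
\end{prop}
\begin{proof}
Let $[r]$ be the vertex set of $Z$, and label the rays of the fan of $\Pp^r$ by $0,\dots,r$. Perform stellar subdivisions at the subsets of $[r]$ that are not faces of $Z$, in order of decreasing size. Each step is a blow-up along a smooth invariant center, and it removes only the faces containing the chosen subset. We obtain a smooth projective fan with $K_{[r]}=Z$. For $\LL=\OO(D_1+\dots+D_r)$ we have $\omega(0)=[r]$. For the last assertion, take a Moore complex for $Z$ and apply Corollary \ref{cor:field}.
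\end{proof}

\begin{rem}
The group $KO$ in the definition of $G^i$ cannot be replaced by ordinary cohomology summand by summand. Let $Z$ be the mapping cone of Adams's self-map of a mod $3$ Moore space \cite{Ada66}. Its reduced cohomology is a nonzero finite $3$-group, and its reduced $KO$-theory vanishes. Over $\Rr$, the summand $SZ$ in Theorem \ref{thm:splitting} thus has nonzero Witt-sheaf cohomology and zero Witt groups.
\end{rem}

Next we turn to Hermitian $K$-theory. Let $C_2$ act on the compact torus $\Tt=M_\Rr/M$ by $t\mapsto-t$. For $\sigma\in\Sigma$, regard $M/M_\sigma$ as a lattice in $M_\Rr/\sigma^\perp$, write $\bar y$ for the class of $y\in M_\Rr$ in this quotient, and define
\begin{equation}\label{eq:T}
\w\Tt_\sigma=\{y\in M_\Rr\mid \bar y+a_\sigma/2\in M/M_\sigma\},\qquad \Tt_\sigma=\w\Tt_\sigma/M\subset\Tt.
\end{equation}
Thus $\Tt_\sigma$ is the translate of the subtorus $\sigma^\perp/M_\sigma$ by a $2$-torsion point. It is $C_2$-invariant, and $\Tt_\sigma\subset\Tt_\tau$ for $\tau\leq\sigma$. The fixed points of $\Tt$ are the points $\chi/2$ with $\chi\in M/2M$, and by \eqref{eq:B},
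\begin{equation}\label{eq:fixed}
\chi/2\in\Tt_\sigma\iff\sigma\in\Sigma_\chi.
\end{equation}

We glue these tori along an auxiliary complete fan $\Theta$ in $\Rr^d$, equipped with an order-preserving map $\pi:\Theta\to\Sigma$. Either of the following choices may be used.
\begin{enumerate}[(i)]
\item If $\Sigma$ is complete, take $\Theta=\Sigma$, $\pi=\mathrm{id}$ and $d=n$.
\item In general, let $\sigma_0,\dots,\sigma_d$ be the maximal cones of $\Sigma$, and let $\Theta$ be the fan of $\Pp^d$. Its cones $\delta_J$ are indexed by the proper subsets $J$ of $\{0,\dots,d\}$. Put $\pi(\delta_J)=\bigcap_{i\notin J}\sigma_i$.
\end{enumerate}
Define $Y$ to be the one-point compactification of
\begin{equation}\label{eq:Y}
\bigcup_{\delta\in\Theta}\Tt_{\pi(\delta)}\times\delta\ \subset\ \Tt\times\Rr^d,
\end{equation}
where $C_2$ acts trivially on $\Rr^d$. It is a finite $C_2$-CW complex, pointed at infinity, and it depends only on the fan, the divisor and the choice of $\Theta$.

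Let $\HH^{[j]}$ be the homology theory on $C_2$-CW complexes with
\[\HH^{[j]}(\mathrm{pt})=GW^{[j]}(R),\qquad \HH^{[j]}(C_2)=K(R),\]
in which $C_2$ acts on $K(R)$ by the $j$-shifted duality and the projection $C_2\to\mathrm{pt}$ induces the hyperbolic map. It takes values in spectra and depends only on $R$ and $j$. The precise definition is given in Section \ref{sec:assembly}.

\begin{thm}\label{thm:GW}
Let $\Sigma$ be a smooth fan, and let $R$ be a regular ring containing $1/2$. Then for every $j\in\Zz$,
\[GW^{[j]}(X,\LL)\simeq\lim_{\sigma\in\Sigma^\op}\HH^{[j]}(\Tt_\sigma)\simeq\w\HH^{[j]}(Y)[-d].\]
\end{thm}

For example, let $X=\Pp^1$, so that $\Tt$ is a circle with a reflection. If $\LL=\OO(1)$, the two rays are attached at different fixed points. Then $Y\simeq (C_2)_+\wedge S^1$ and $GW^{[j]}(X,\LL)\simeq K(R)$. If $\LL=\OO$, they are attached at the same point, and $Y\simeq S^1\vee\Tt$. The cofiber of the hyperbolic map is $GW^{[j-1]}(R)[1]$, so $GW^{[j]}(X)\simeq GW^{[j]}(R)\oplus GW^{[j-1]}(R)$. Both answers agree with \cite{KSW21}.

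Theorem \ref{thm:GW} can be restated in terms of full subcomplexes, and it then becomes a counterpart of Fan's comparison theorem. Choose a finite $C_2$-CW structure on $\Tt$ in which all $\Tt_\sigma$ are subcomplexes. For a cell $e$, put $\omega(e)=\{i\in[m]\mid e\not\subset\Tt_{\{i\}}\}$.

\begin{cor}\label{cor:filtration}
With the hypotheses of Theorem \ref{thm:GW}, there is a map
\[\Phi:\bigoplus_{\chi\in M/2M}\map\bigl(SK_{\omega(\chi)},GW^{[j]}(R)\bigr)\to GW^{[j]}(X,\LL)\]
whose cofiber has a finite filtration with one quotient $\map(SK_{\omega(e)},K(R))[\dim e]$ for each free orbit $\{e,-e\}$ of cells.
\end{cor}

Finally, let $\Nil(X)$ be the fiber of the map $\Kk(X)\to KH(X)$ to homotopy $K$-theory. Over a field of characteristic $0$, it is described in terms of differential forms in \cite{CHWW09}.

\begin{thm}\label{thm:singular}
Let $\Sigma$ be a fan, not necessarily smooth, and assume \textup{(A)}. Then
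\[\GW^{[j]}(X,\LL)\simeq\w\HH^{[j]}(Y)[-d]\oplus\Nil(X)_{hC_2},\]
where $C_2$ acts on $\Nil(X)$ by the $j$-shifted duality with values in $\LL$.
\end{thm}

The rest of the paper contains the proofs. Section \ref{sec:limits} computes several limits indexed by a fan. In Section \ref{sec:eta}, we split a torus functorially after inverting $\eta$ and prove Theorem \ref{thm:splitting}. In Section \ref{sec:assembly}, we compute the Hermitian $K$-theory of a torus by an assembly map. Section \ref{sec:proofs} combines this with Section \ref{sec:limits} to prove Theorems \ref{thm:Witt}, \ref{thm:GW} and \ref{thm:singular} and Corollary \ref{cor:filtration}.

\section{Limits over a fan}\label{sec:limits}
We begin with Zariski descent.

\begin{lem}\label{lem:descent}
Let $F$ be a presheaf on the invariant open subsets of $X$, with values in a stable $\infty$-category. Suppose that $F$ sends the square associated with a union of two such subsets to a pullback square. Then $F(X)\simeq\lim_{\sigma\in\Sigma^\op}F(U_\sigma)$.
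\end{lem}
\begin{proof}
We use induction on the number of cones. If $\Sigma$ has only one maximal cone, the claim is clear. Otherwise, choose a maximal cone $\sigma$. Then $\Sigma$ is the union of two smaller subfans, namely $\Sigma\setminus\{\sigma\}$ and the fan of faces of $\sigma$. Every chain in $\Sigma$ lies in one of them. So the limit over $\Sigma$ is the pullback of the limits over these subfans along the limit over their intersection. By hypothesis, $F(X)$ is the corresponding pullback.
\end{proof}

For a subfan $\Sigma'\subset\Sigma$, let $J_{\Sigma'}$ be the functor from $\Sigma^\op$ to pointed sets with value $S^0$ on $\Sigma'$ and a point elsewhere. It is a subfunctor of the constant functor $S^0$, and $J_{\Sigma'}\wedge J_{\Sigma''}=J_{\Sigma'\cap\Sigma''}$.

\begin{lem}\label{lem:J}
For a spectrum $E$, there is an equivalence
\[\lim_{\Sigma^\op}E\wedge J_{\Sigma'}\simeq\map\bigl(|\Sigma|/|\Sigma\setminus\Sigma'|,E\bigr),\]
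natural in $\Sigma'$. If $E$ is a ring spectrum, the pairing induced by $J_{\Sigma'}\wedge J_{\Sigma''}=J_{\Sigma'\cap\Sigma''}$ is the relative cup product.
\end{lem}
\begin{proof}
Put $P=\Sigma\setminus\Sigma'$, an upward closed subset. The cofiber of the map from $E\wedge J_{\Sigma'}$ to the constant functor $E$ has value $E$ on $P$ and $0$ elsewhere. It is the right Kan extension of the constant functor on $P^\op$, so its limit is $\map(|P|_+,E)$. This proves the first assertion.

For the second, regard functors on $\Sigma^\op$ as sheaves on the finite space $\Sigma$ whose open sets are the subfans. Consider the continuous map $|\Sigma|\to\Sigma$ sending the interior of a simplex to its smallest vertex. The pullback of $E\wedge J_{\Sigma'}$ is the constant sheaf on $|\Sigma|\setminus|P|$, extended by zero. Pullback is multiplicative and induces the equivalence just constructed. The product of two such sheaves gives the relative cup product.
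\end{proof}

\begin{lem}\label{lem:full subcomplex}
Let $\Sigma$ be smooth, let $\omega\subset[m]$, and let $\Sigma'=\{\sigma\mid\sigma\cap\omega=\emptyset\}$. Then $|\Sigma|/|\Sigma\setminus\Sigma'|\simeq SK_\omega$. In particular, $B_\chi\simeq SK_{\omega(\chi)}$.
\end{lem}
\begin{proof}
The complex $|\Sigma|$ is contractible because $\Sigma$ has a least element. The map $\sigma\mapsto\sigma\cap\omega\leq\sigma$ gives a deformation retraction of $\Sigma\setminus\Sigma'$ onto the poset of nonempty faces of $K_\omega$. For the last assertion, pairing with the vectors $v_i$, $i\in\sigma$, identifies $M/M_\sigma$ with $\Zz^\sigma$ and sends $a_\sigma$ to $(-\ell_i)$. Hence $\sigma\in\Sigma_\chi$ exactly when $\sigma\cap\omega(\chi)=\emptyset$.
\end{proof}

The next lemma is a form of Poincar\'e duality. It turns a limit into a colimit.

\begin{lem}\label{lem:duality}
Let $\Theta$ be a complete fan in $\Rr^d$. For a functor $F$ from $\Theta^\op$ to spectra, put
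\[C(F)=\cofib\Bigl(\colim_{\delta\neq0}F(\delta)\to F(0)\Bigr).\]
Then $(\lim F)[d]\simeq C(F)$.
\end{lem}
\begin{proof}
Since $|\Theta\setminus\{0\}|\cong S^{d-1}$, the functor $C$ sends the constant functor $E$ to $E[d]$. The map from the constant functor $\lim F$ to $F$ thus gives a natural map $(\lim F)[d]\to C(F)$. Both sides are exact in $F$.

For $\tau\in\Theta$ and a spectrum $E$, let $F_{\tau,E}$ have value $E$ on the cones $\delta\geq\tau$ and $0$ elsewhere. It is the right Kan extension of $E$ from $\{\tau\}$, so its limit is $E$. Every $F$ is a finite iterated extension of such functors. Indeed, if $\tau$ is minimal in the support of $F$, then the support of the fiber of $F\to F_{\tau,F(\tau)}$ has a strictly smaller upward closure. It therefore suffices to treat $F=F_{\tau,E}$.

If $\tau=0$, this functor is constant. Suppose that $\tau\neq0$, and let $\Theta'=\{\delta\mid\delta\not\geq\tau\}$. The fiber of the map from the constant functor $E$ to $F_{\tau,E}$ is $E\wedge J_{\Theta'}$, and
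\[C(E\wedge J_{\Theta'})=\cofib\bigl(E\wedge|\Theta'\setminus\{0\}|_+\to E\bigr).\]
So we must show that $|\Theta'\setminus\{0\}|$ is contractible. This space is the intersection of the unit sphere with the support $V$ of $\Theta'$. Choose $v$ in the relative interior of $\tau$. The complement of $V$ is the union of the relative interiors of the cones $\delta\geq\tau$. It contains the positive multiples of $v$ and is stable under adding them. Hence $V$ is stable under subtracting them, and $x\mapsto(1-t)x-tv$ contracts $V\setminus\{0\}$ to $-v$.
\end{proof}

\begin{prop}\label{prop:Y}
Let $\HH$ be a colimit-preserving functor from $C_2$-CW complexes to spectra. Then $\lim_{\sigma\in\Sigma^\op}\HH(\Tt_\sigma)\simeq\w\HH(Y)[-d]$.
\end{prop}
\begin{proof}
For every $\tau\in\Sigma$, the poset $\{\delta\in\Theta\mid\pi(\delta)\geq\tau\}$ has a least element. In case (i) it is $\tau$, and in case (ii) it is $\delta_J$ with $J=\{i\mid\sigma_i\not\geq\tau\}$. By Quillen's Theorem A, the limit over $\Sigma^\op$ equals the limit of $F(\delta)=\HH(\Tt_{\pi(\delta)})$ over $\Theta^\op$.

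Let $\partial$ be the part of \eqref{eq:Y} lying over the unit sphere of $\Rr^d$. Its fiber over a point in the relative interior of $\delta$ is $\Tt_{\pi(\delta)}$. After barycentric subdivision of the sphere, $\partial$ is therefore the Bousfield--Kan model of $\colim_{\delta\neq0}\Tt_{\pi(\delta)}$. The space $Y$ is the mapping cone of the projection $\partial_+\to(\Tt_{\pi(0)})_+$. Hence $\w\HH(Y)\simeq C(F)$, and Lemma \ref{lem:duality} applies.
\end{proof}

\section{The $\eta$-periodic homotopy type of a toric variety}\label{sec:eta}
Write $\CC=\SH(R)[\eta^{-1}]$, with tensor product $\otimes$ and unit $\one$. For a lattice $Q$, let $A_Q\in\CC$ be the suspension spectrum of $(\Spec R[Q])_+$. The group law of the torus makes $A_Q$ a commutative algebra, contravariantly in $Q$.

For a finite set $I$, let $\one^I$ be the product of copies of $\one$ indexed by $I$. It is the image of an \'etale algebra over the sphere spectrum. So for any commutative algebra $A'$ in $\CC$, the space of algebra maps $\one^I\to A'$ is discrete \cite[Sec.~7.5]{HA}. Its points are the decompositions of $1\in\pi_0A'$ into orthogonal idempotents indexed by $I$.

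Let $\epsilon:A_\Zz\to\one$ be the augmentation, induced by $\Gm\to\Spec R$. The map $s$ in the next lemma is the analog of the sign function $1-2t$ of \cite{Fan25}.

\begin{lem}\label{lem:Gm}
There is an algebra map $s:A_\Zz\to\one$ such that $(\epsilon,s):A_\Zz\to\one\times\one$ is an equivalence. It is invariant under the inversion of $\Gm$.
\end{lem}
\begin{proof}
We have $A_\Zz\simeq\one\oplus D$, where $D\simeq S^{1,1}$ is the fiber of $\epsilon$. The product restricts to a map $\mu:D\otimes D\to D$. This is the Hopf construction on the group law of $\Gm$, which is the suspension of $\eta$ up to an automorphism \cite[Sec.~4]{DI13}. So $\mu$ is an equivalence in $\CC$.

Since $D$ is invertible, there is a unique map $e:\one\to D$ such that $\mu\circ(e\otimes D)$ is the identity, and $e$ is an equivalence. As an element of $\pi_0A_\Zz$, it is the identity element of the ideal $\pi_0D$, and so it is idempotent. Hence
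\[A_\Zz\simeq A_\Zz[(1-e)^{-1}]\times A_\Zz[e^{-1}].\]
Multiplication by $e$ is a projection of $A_\Zz$ onto $D$. Thus $\epsilon$ identifies the first factor with $\one$. The second factor is $D$, and its unit map is the equivalence $e$. The projection to the second factor gives $s$, which is the unique algebra map with $s(e)=1$.

Inversion induces an algebra automorphism that commutes with $\epsilon$. It preserves the ideal $\pi_0D$ and its identity element $e$. Therefore it fixes $s$.
\end{proof}

\begin{prop}\label{prop:torus}
There is an equivalence $A_Q\simeq\one^{Q/2Q}$ of functors from lattices to commutative algebras in $\CC$. Dually, there is a natural equivalence of commutative algebras
\[A_Q^\vee\simeq\one\wedge(Q/2Q)_+,\]
where the product on the left is induced by the diagonal of the torus and the right side is the group algebra.
\end{prop}
\begin{proof}
For $u\in Q$, let $s_u:A_Q\to A_\Zz\xr{s}\one$ be the composite induced by the character $x^u$. The homotopy classes of algebra maps $A_Q\to\one$ form a group under convolution. Since $s$ is multiplicative, $u\mapsto s_u$ is a homomorphism. Lemma \ref{lem:Gm} gives $s_{-u}=s_u$, so $s_u$ depends only on $u$ modulo $2Q$.

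The maps $s_u$ together give an algebra map $A_Q\to\one^{Q/2Q}$, natural in $Q$ up to homotopy. For $Q=\Zz^r$, it is the $r$-fold tensor power of $(\epsilon,s)$, and so it is an equivalence. Both functors therefore take values in the full subcategory of algebras equivalent to some $\one^I$. This subcategory has discrete mapping spaces. Hence naturality up to homotopy already gives an equivalence of functors.

Both functors send direct sums to tensor products, which are the coproducts of commutative algebras. So the equivalence is also one of symmetric monoidal functors to $\CC$ \cite[Secs.~2.4.3 and 3.2.4]{HA}. All values are dualizable. Passing to duals, we get an equivalence $A_Q^\vee\simeq\one\wedge(Q/2Q)_+$ of covariant symmetric monoidal functors. Addition makes each $Q$ a commutative algebra with respect to direct sum, naturally in $Q$, and it corresponds to the diagonal of the torus. This proves the second assertion.
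\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:splitting}]
The inclusions $M_\sigma\subset M\cap\sigma^\vee$ define projections $U_\sigma\to O_\sigma$, natural in $\sigma$. Since $\sigma$ is smooth, each is a trivial affine space bundle. Lemma \ref{lem:descent}, applied in the opposite category of $\CC$, gives $X_+\simeq\colim_\sigma A_{M_\sigma}$. In particular, $X_+$ is dualizable. By Proposition \ref{prop:torus}, there is an equivalence of commutative algebras
\begin{equation}\label{eq:dual}
(X_+)^\vee\simeq\lim_{\sigma\in\Sigma^\op}\one\wedge(M_\sigma/2M_\sigma)_+.
\end{equation}

Suppose first that $a=0$. The lattice $M_\sigma$ is a direct summand of $M$, so $M_\sigma/2M_\sigma$ is the subset $\{\chi\mid\sigma\in\Sigma_\chi\}$ of $M/2M$. Hence, as functors of $\sigma$,
\[(M_\sigma/2M_\sigma)_+=\bigvee_{\chi\in M/2M}J_{\Sigma_\chi}(\sigma).\]
The group law restricts to the inclusions $J_{\Sigma_\chi}\wedge J_{\Sigma_{\chi'}}\subset J_{\Sigma_{\chi+\chi'}}$. The functor from spectra to $\CC$ is exact and symmetric monoidal, so Lemma \ref{lem:J} identifies \eqref{eq:dual} with the dual of $\bigvee_\chi B_\chi$. Now tensor \eqref{eq:dual} with $E$ and take sections. The second assertion of Lemma \ref{lem:J} shows that the product is \eqref{eq:product}.

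For general $a$, let $X'$ be the complement of the zero section of $\LL$. It is a smooth toric variety with character lattice $M\oplus\Zz$, and its poset of cones is $\Sigma$. The lattice attached to $\sigma$ is
\[M'_\sigma=\{(u,l)\in M\oplus\Zz\mid \bar u=la_\sigma\text{ in }M/M_\sigma\}.\]
The projection $X'\to X$ corresponds to the inclusions $M_\sigma\to M'_\sigma$, $u\mapsto(u,0)$. Sorting elements by the parity of $l$ gives
\[(M'_\sigma/2M'_\sigma)_+=(M_\sigma/2M_\sigma)_+\vee\bigvee_{\chi\in M/2M}J_{\Sigma_\chi}(\sigma),\]
where $\Sigma_\chi$ is now defined using $a$. By the naturality of \eqref{eq:dual} and by Lemma \ref{lem:J}, the map $(X_+)^\vee\to(X'_+)^\vee$ is the inclusion of a summand whose complement is dual to $\bigvee_\chi B_\chi$. The Thom space $\Th(\LL)$ is the cofiber of $X'_+\to X_+$. It is therefore equivalent to $S^1\wedge\bigvee_\chi B_\chi$. Since $S^{2,1}\simeq S^1$ in $\CC$, the theorem follows.
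\end{proof}

\section{The assembly map for tori}\label{sec:assembly}
From now on, $R$ is regular and contains $1/2$. We use the following known facts. The invariants of an additive category with duality are those of its category of bounded complexes.
\begin{enumerate}[(H1)]
\itemsep=3pt
\item For dg categories with duality over $\Zz[1/2]$, there is a natural fiber sequence $\Kk_{hC_2}\to\GW^{[j]}\to\Ll^{[j]}$, where $C_2$ acts by the $j$-shifted duality. A duality-preserving functor that induces an equivalence of idempotent completed derived categories induces equivalences on all three terms. For a hyperbolic category $\mathcal A\times\mathcal A^\op$, one has $\GW^{[j]}\simeq\Kk(\mathcal A)$ and $\Ll^{[j]}\simeq0$ \cite[Sec.~8]{Sch17}.
\item On separated noetherian $\Zz[1/2]$-schemes with an ample family of line bundles, $\Kk$, $\GW^{[j]}(-,\LL)$ and $\Ll^{[j]}(-,\LL)$ satisfy the Mayer--Vietoris property for open covers. On regular such schemes they are homotopy invariant, and $\pi_i\Ll^{[j]}=W^{j-i}$ \cite[Secs.~7--9]{Sch17}.
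\item For every commutative $\Zz[1/2]$-algebra $R'$, the map $\Ll^{[j]}(R')\to\Ll^{[j]}(R'[z])$ is an equivalence \cite{Kar06,KSW21}.
\item For a lattice $Q$, the assembly map $K(R)\wedge BQ_+\to\Kk(R[Q])$ is an equivalence. This is the fundamental theorem of $K$-theory for regular rings, iterated; see \cite{LR05}.
\item For a regular ring $R'$ containing $1/2$, the graded $W^*(R')$-module $W^*(R'[x^{\pm1}])$ is free on $\langle1\rangle$ and $\langle x\rangle$ \cite{BG05}.
\end{enumerate}

Let $\GG$ be a groupoid with an involution $\iota$, that is, a functor $\GG\to\GG$ whose square is the identity. Let $R[\GG]$ be the additive category whose objects are finite sequences of objects of $\GG$. Its morphisms are matrices whose entries are $R$-linear combinations of morphisms of $\GG$. It has the duality
\[y^*=\iota(y),\qquad g^*=\iota(g)^{-1},\]
extended by transposition. By (H1), an equivariant functor that is an equivalence of the underlying groupoids induces equivalences on $\Kk$, $\GW^{[j]}$ and $\Ll^{[j]}$.

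If $Z$ is a $C_2$-CW complex, its fundamental groupoid $\Pi Z$ has an involution. Let $F$ be one of $\Kk$, $\Kk_{hC_2}$, $\GW^{[j]}$ and $\Ll^{[j]}$. The functor $Z\mapsto F(R[\Pi Z])$ sends equivariant homotopy equivalences to equivalences. As in \cite{DL98}, there is a colimit-preserving functor $\HH_F$ with a natural \emph{assembly map}
\[\alpha_F:\HH_F(Z)\to F(R[\Pi Z])\]
that is an equivalence for the two orbits $Z=\mathrm{pt}$ and $Z=C_2$. These properties characterize the pair $(\HH_F,\alpha_F)$. Indeed, the $\infty$-category of $C_2$-CW complexes is the category of presheaves on the orbit category, and $\HH_F$ is the left Kan extension from the orbits.

We define $\HH^{[j]}=\HH_{\GW^{[j]}}$. The category $R[\mathrm{pt}]$ consists of the finitely generated free $R$-modules, and the category attached to the free orbit is its hyperbolic category. So (H1) gives the values stated in Section \ref{sec:result}.

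\begin{lem}\label{lem:L}
There is a natural equivalence $\HH_{\Ll^{[j]}}(Z)\simeq\Ll^{[j]}(R)\wedge(Z^{C_2})_+$.
\end{lem}
\begin{proof}
The theory vanishes on the free orbit by (H1), and $Z$ is obtained from $Z^{C_2}$ by attaching free cells. So the inclusion $Z^{C_2}\subset Z$ induces an equivalence. On complexes with trivial action, a colimit-preserving functor is the smash product with its value at a point.
\end{proof}

\begin{prop}\label{prop:assembly}
Let $Q$ be a lattice, and let $C_2$ act on $Z=Q_\Rr/Q$ by $-1$. Then $\alpha_F$ is an equivalence on $Z$ for $F=\Kk$, $\Ll^{[j]}$ and $\GW^{[j]}$.
\end{prop}
\begin{proof}
The underlying spectrum of $\Kk(R[\Pi Z])$ does not depend on the involution. The nonequivariant assembly map $K(R)\wedge Z_+\to\Kk(R[\Pi Z])$ has a colimit-preserving source and is an equivalence on both orbits. So it is $\alpha_\Kk$, and it is an equivalence for the torus $Z$ by (H4). Homotopy orbits preserve colimits, so the assembly map for $\Kk_{hC_2}$ is $(\alpha_\Kk)_{hC_2}$. It is therefore an equivalence as well.

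Next consider $\Ll^{[j]}$. The inclusion of the full subgroupoid on the fixed point $0$ into $\Pi Z$ is an equivariant equivalence. The automorphism group of $0$ is $Q$, on which $\iota$ acts by inversion. Thus $g^*=g$ for $g\in Q$. This identifies $R[\Pi Z]$ with the category of finitely generated free $R[Q]$-modules, with its usual duality.

The fixed points of $Z$ are the points $u/2$, where $u$ runs through representatives of $Q/2Q$. Let $\gamma$ be the straight path from $0$ to $u/2$. Transport the identity form on the object $u/2$ to the object $0$ along $\gamma$. The result is the form $\gamma^*\circ\gamma=\iota(\gamma)^{-1}\circ\gamma$, which is the loop $u$. So the fixed point $u/2$ induces extension of scalars followed by multiplication by $\langle x^u\rangle$. By Lemma \ref{lem:L}, the assembly map on homotopy groups is
\[\bigoplus_{u\in Q/2Q}W^*(R)\to W^*(R[Q]),\qquad (w_u)\mapsto\sum_u w_u\langle x^u\rangle.\]
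It is an isomorphism by (H5) and induction on the rank of $Q$.

Left Kan extension is exact, so the assembly maps form a map of the fiber sequences in (H1). The outer maps are equivalences, and hence so is $\alpha_{\GW^{[j]}}$.
\end{proof}

\section{The proofs of Theorems \ref{thm:Witt}, \ref{thm:GW} and \ref{thm:singular}}\label{sec:proofs}
In this section $\Sigma$ is arbitrary and (A) is assumed. We first relate the tori $\Tt_\sigma$ to line bundles on $U_\sigma$, compatibly with the duality and with restriction.

For $y\in\w\Tt_\sigma$, put $c_\sigma(y)=\bar y+a_\sigma/2\in M/M_\sigma$. The fibers of $c_\sigma$ are the components of $\w\Tt_\sigma$, and they are affine spaces. Moreover,
\begin{equation}\label{eq:c}
c_\sigma(y)+c_\sigma(-y)=a_\sigma.
\end{equation}
Let $\GG_\sigma$ be the groupoid whose objects are the points of $\w\Tt_\sigma$, and in which a morphism $y\to y'$ is an element $u\in M$ with $c_\sigma(y)+\bar u=c_\sigma(y')$. Composition is addition, and the involution is $y\mapsto-y$, $u\mapsto-u$. For $\tau\leq\sigma$, we have an equivariant inclusion $\GG_\sigma\subset\GG_\tau$.

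Send an object $y$ to its image in $\Tt_\sigma$, and a morphism $u:y\to y'$ to the image of the segment from $y+u$ to $y'$. This defines an equivariant functor
\begin{equation}\label{eq:groupoid}
\GG_\sigma\to\Pi\Tt_\sigma,
\end{equation}
natural in $\sigma$. It is an equivalence because $\w\Tt_\sigma\to\Tt_\sigma$ is a principal $M$-covering whose total space has contractible components.

Let $\Vect(U_\sigma)$ be the category of vector bundles, with the duality $\mathcal Hom(-,\LL)$. Define an additive functor
\begin{equation}\label{eq:theta}
\theta_\sigma:R[\GG_\sigma]\to\Vect(U_\sigma),\qquad y\mapsto x^{c_\sigma(y)}\OO_{U_\sigma},\quad u\mapsto\text{multiplication by }x^u.
\end{equation}
Here the line bundles are regarded as subsheaves of the direct image of the structure sheaf of the open torus. By \eqref{eq:c}, multiplication is a symmetric perfect pairing $\theta_\sigma(y)\otimes\theta_\sigma(-y)\to\LL$. Under this pairing, the adjoint of $x^u:\theta_\sigma(y)\to\theta_\sigma(y')$ is $x^u:\theta_\sigma(-y')\to\theta_\sigma(-y)$, which is $\theta_\sigma(u^*)$. So $\theta_\sigma$ preserves the duality. The functors and the pairings commute with restriction from $U_\sigma$ to $U_\tau$.

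Let $F$ be one of $\Kk$, $\GW^{[j]}$ and $\Ll^{[j]}$, with the twist $\LL$ understood. For an $X$-scheme $U$, let $F_h(U)$ be the realization of the simplicial spectrum $F(U\times\Delta^\bullet)$, where $\Delta^q$ is the algebraic $q$-simplex. Then $F_h$ is homotopy invariant. It has the Mayer--Vietoris property because realization is exact. By (H2), $F(U)\simeq F_h(U)$ for regular $U$.

\begin{lem}\label{lem:local}
The composite $F(R[\GG_\sigma])\xr{\theta_\sigma}F(U_\sigma)\to F_h(U_\sigma)$ is an equivalence.
\end{lem}
\begin{proof}
Choose $v\in N$ in the relative interior of $\sigma$. The ring map $x^u\mapsto z^{\langle u,v\rangle}x^u$ defines an $\mathbb A^1$-homotopy from the composite $U_\sigma\to O_\sigma\to U_\sigma$, at $z=0$, to the identity, at $z=1$. The composite $O_\sigma\to U_\sigma\to O_\sigma$ is the identity, and $\LL$ is trivial on $U_\sigma$. Hence restriction to the closed orbit is an equivalence $F_h(U_\sigma)\simeq F_h(O_\sigma)$. Since $O_\sigma$ is regular, $F_h(O_\sigma)\simeq F(O_\sigma)$.

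It remains to consider the duality-preserving functor $R[\GG_\sigma]\to\Vect(O_\sigma)$. The morphisms $y\to y'$ in $\GG_\sigma$ form a coset of $M_\sigma$. The corresponding monomials form an $R$-basis of the maps between the restrictions of $\theta_\sigma(y)$ and $\theta_\sigma(y')$ to $O_\sigma$. So the functor is fully faithful, and its essential image consists of the finitely generated free $R[M_\sigma]$-modules. It becomes an equivalence after idempotent completion, and (H1) applies.
\end{proof}

\begin{prop}\label{prop:global}
For $F=\Kk$, $\GW^{[j]}$ and $\Ll^{[j]}$, there is a map
\[\lim_{\sigma\in\Sigma^\op}\HH_F(\Tt_\sigma)\to F(X)\]
whose composite with $F(X)\to F_h(X)$ is an equivalence.
\end{prop}
\begin{proof}
The assembly map, \eqref{eq:groupoid} and \eqref{eq:theta} give maps
\[\HH_F(\Tt_\sigma)\xr{\alpha_F}F(R[\Pi\Tt_\sigma])\xleftarrow{\ \simeq\ }F(R[\GG_\sigma])\xr{\theta_\sigma}F(U_\sigma)\to F_h(U_\sigma),\]
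natural in $\sigma$. Translation by a $2$-torsion point is an equivariant homeomorphism from $\Tt_\sigma$ to $\sigma^\perp/M_\sigma$. So the first map is an equivalence by Proposition \ref{prop:assembly}. The composite of the last two maps is an equivalence by Lemma \ref{lem:local}. Now take the limit over $\Sigma^\op$ and apply Lemma \ref{lem:descent} to $F$ and to $F_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Witt}]
By (H3), the map $\Ll^{[j]}\to\Ll^{[j]}_h$ is an equivalence on each $U_\sigma$. By Lemma \ref{lem:descent}, it is an equivalence on $X$. Proposition \ref{prop:global} and Lemma \ref{lem:L} therefore give
\[\Ll(X,\LL)\simeq\lim_{\sigma\in\Sigma^\op}\Ll(R)\wedge(\Tt_\sigma^{C_2})_+.\]
By \eqref{eq:fixed}, we have $(\Tt_\sigma^{C_2})_+=\bigvee_\chi J_{\Sigma_\chi}(\sigma)$ as functors of $\sigma$. The theorem follows from Lemma \ref{lem:J}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:GW} and \ref{thm:singular}]
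By Propositions \ref{prop:global} and \ref{prop:Y},
\[\GW_h^{[j]}(X,\LL)\simeq\lim_{\sigma\in\Sigma^\op}\HH^{[j]}(\Tt_\sigma)\simeq\w\HH^{[j]}(Y)[-d],\]
and the map $\GW^{[j]}(X,\LL)\to\GW^{[j]}_h(X,\LL)$ has a section. If $\Sigma$ is smooth, then $X$ is regular and this map is an equivalence. This proves Theorem \ref{thm:GW}.

In general, $\GW^{[j]}(X,\LL)$ is the sum of $\w\HH^{[j]}(Y)[-d]$ and the fiber of this map. Realization commutes with homotopy orbits and $\Kk_h=KH$, so (H1) gives a fiber sequence
\[KH(X)_{hC_2}\to\GW^{[j]}_h(X,\LL)\to\Ll^{[j]}_h(X,\LL).\]
It receives a map from the sequence in (H1). As shown in the preceding proof, the map on the third terms is an equivalence. So the fiber of the map on the middle terms is the fiber of the map on the first terms, which is $\Nil(X)_{hC_2}$. This proves Theorem \ref{thm:singular}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:filtration}]
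Filter $\Tt$ by invariant subcomplexes $\Tt^{C_2}=Z_0\subset Z_1\subset\dots\subset Z_r=\Tt$, where $Z_p$ is obtained from $Z_{p-1}$ by attaching one free orbit $\{e_p,-e_p\}$ of cells. By Theorem \ref{thm:GW}, the spectra $\lim_\sigma\HH^{[j]}(\Tt_\sigma\cap Z_p)$ form a finite filtration of $GW^{[j]}(X,\LL)$. By \eqref{eq:fixed} and Lemmas \ref{lem:J} and \ref{lem:full subcomplex}, the term with $p=0$ is the source of $\Phi$.

Since $\Sigma$ is smooth, $\Tt_\sigma=\bigcap_{i\in\sigma}\Tt_{\{i\}}$. So the cones $\sigma$ with $e_p\subset\Tt_\sigma$ form the subfan $\Sigma_p=\{\sigma\mid\sigma\cap\omega(e_p)=\emptyset\}$. Naturally in $\sigma$,
\[(\Tt_\sigma\cap Z_p)/(\Tt_\sigma\cap Z_{p-1})\cong J_{\Sigma_p}(\sigma)\wedge(C_2)_+\wedge S^{\dim e_p}.\]
The $p$th quotient of the filtration is therefore $\lim_\sigma K(R)[\dim e_p]\wedge J_{\Sigma_p}(\sigma)$. By Lemmas \ref{lem:J} and \ref{lem:full subcomplex} again, it is $\map(SK_{\omega(e_p)},K(R))[\dim e_p]$.
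\end{proof}

\end{document}
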